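\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{RP}}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ker}{Ker}

\newcommand{\Si}{\Sigma}
\newcommand{\tSi}{{\tilde{\Sigma}}}
\newcommand{\ep}{\epsilon}
\newcommand{\dbar}{\bar{\partial}}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

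\begin{document}

\parskip=0.35\baselineskip

\title{A Short Proof of Local Antiperfection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For the Yang-Mills stratification of the space of $U(n)$- or
$SU(n)$-connections over a closed nonorientable surface, Ho and Liu proved
that the rational equivariant Euler class of the normal bundle of an unstable
stratum is zero, provided that the stratum has a rank 1 factor or the surface
is $\RP^2$. This gives local equivariant antiperfection for $n=2,3$.
We prove their theorem by one short argument with no case distinctions:
sections of the maximal destabilizing subbundle yield explicit nonzero normal
vectors, and the projective bundle formula then forces the vanishing.
The argument applies to every unstable stratum, in every rank, with any
coefficient ring.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

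Suppose that a manifold is assembled from the strata of a Morse
stratification, one stratum at a time. Near a new stratum, the change in
cohomology is governed by multiplication by the Euler class of its normal
bundle. At one extreme this multiplication is injective, and at the other it
is zero.

In \cite{AB}, Atiyah and Bott showed that the first extreme occurs, in gauge
equivariant cohomology, for the Yang-Mills functional on unitary connections
over a Riemann surface. They deduced that the stratification is equivariantly
perfect.

In \cite{HL1}, Ho and Liu set up the corresponding theory over a closed
{\em nonorientable} surface $\Si$. In \cite{HL2} they named the second extreme
{\em local equivariant antiperfection}, and established it over $\bQ$ for the
groups $U(n)$ and $SU(n)$ when $n=2,3$, and for all $n$ when $\Si=\RP^2$.
It is a consequence of their main result, a vanishing theorem for equivariant
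Euler classes (Theorem \ref{thm:HL} below). Their proof reduces $SU(n)$ to
$U(n)$, retracts the stratum to its critical set, passes to a Levi subgroup,
decomposes the normal bundle, and transfers the real summands to representation
varieties. For a rank 1 factor, they compute an involution of the Jacobian in
holonomy coordinates, separately for two families of surfaces, and finish with
a dimension count. For $\RP^2$ they give a second argument, using the weights
of a maximal torus. Baird \cite{B} later proved that the stronger, global form
of antiperfection holds for $U(3)$ and fails for $U(n)$, $n\geq 4$. He quotes
the vanishing theorem from \cite{HL2}, and we know of no other proof of it.

In this paper, we give a proof which needs none of the above steps. Let $\tau$
be the deck transformation of the orientable double cover $\tSi$. A connection
in an unstable stratum determines a holomorphic bundle on $\tSi$, whose maximal
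destabilizing subbundle $\D$ has positive degree. Fix a meromorphic 1-form
$\omega$ with $\tau^*\omega=-\bar\omega$, and write its divisor as $Z+\tau Z$.
The formula
$$
\phi_s=\omega\,\langle\,\cdot\,,\tau^*s\rangle\, s
$$
turns each line in $H^0(\D(Z))$ into a nonzero normal vector to the stratum.
Since $\chi(\D(Z))=\deg\D>0$, there are enough such lines to kill the Euler
class. The rank of $\D$ and the genus of $\tSi$ are immaterial, so we obtain
local antiperfection for all $n$ and all $\Si$, with arbitrary coefficients
(Theorem \ref{thm:main}).

Each of our tools has a precedent. Lemma \ref{lm:criterion} is an elementary
variant of the argument by which Baraglia \cite[Theorem 3.1]{Bar} shows, in
Seiberg-Witten theory for families, that a Dirac operator of positive index
forces the Euler class of $H^+$ to vanish. Lemma \ref{lm:W} uses a standard
device of Brill-Noether theory, and $\phi_s$ is a value of the Petri map; see
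\cite[Chapter IV]{ACGH} for both in the case of line bundles. The form $\phi_s$
is also a Hermitian analogue of the nilpotent Higgs field $\psi\otimes\psi$
attached to a holomorphic spinor $\psi$, studied by Hitchin \cite{Hi} following
Gaiotto. Our contribution is to apply these ideas to the normal bundles of the
strata.

\section{Preliminaries and Statements of Results}

\subsection{The stratification}\label{sec:strata}
Throughout, $\Si$ is a closed, connected, nonorientable surface, $G$ is $U(n)$
or $SU(n)$ with $n>1$, and $P\to\Si$ is a principal $G$-bundle. We write $\cA$
for its space of connections and $\cG=\Aut(P)$ for its gauge group. As in
\cite[Section 14]{AB}, we fix $l\geq 2$, and take connections and their
variations of Sobolev class $L^2_{l-1}$, and sections, subbundles and gauge
transformations of class $L^2_l$. Thus sections may be multiplied, and
evaluated at points, continuously.

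A metric on $\Si$ makes the orientable double cover $\pi:\tSi\to\Si$ a Riemann
surface, whose genus we call $g$. The deck transformation $\tau$ is
anti-holomorphic and has no fixed points. Let $E=\pi^*(P\times_G\bC^n)$, with
Hermitian metric $\langle\ ,\ \rangle$ linear in the first variable. We have
$E_x=E_{\tau x}$, so $\tau^*$ acts on forms with values in $E$ or $\End\,E$.
Also $\deg E=0$, since $\tau$ reverses orientation. Pulling back by $\pi$
identifies each tangent space of $\cA$ with
\begin{equation}\label{eqn:TA}
\{a\in\Omega^1(\tSi,\End\,E)\mid a^*=-a,\ \tau^*a=a,
\textup{ and } \tr a=0 \textup{ if } G=SU(n)\}.
\end{equation}
Here $a^*$ is obtained by taking the adjoint of the endomorphism part and the
complex conjugate of the form part.

For $A\in\cA$, let $\dbar_A$ be the $(0,1)$-part of $\pi^*A$, and let
$\cE_A=(E,\dbar_A)$. The map $A\mapsto\dbar_A$ embeds $\cA$ in the affine space
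$\cC$ of holomorphic structures on $E$, and has differential
$a\mapsto a^{0,1}$. Let $\cC_\mu\subset\cC$ be the set of structures whose
Harder-Narasimhan filtration has type $\mu$. The $\cC_\mu$ are the Morse strata
of the Yang-Mills functional over $\tSi$ \cite{Da}, and the Morse strata over
$\Si$ are the nonempty intersections $\cA_\mu=\cA\cap\cC_\mu$ \cite{HL1}:
\begin{equation}\label{eqn:strata}
\cA=\cA_{ss}\cup\bigcup_{\mu\in\Lambda'}\cA_\mu .
\end{equation}
Here $\cA_{ss}$ is the semistable stratum, and $\Lambda'$ indexes the remaining,
{\em unstable}, strata. We use three foundational facts about the strata.
\begin{enumerate}
\item[S1.] $\cA_\mu$ is a $\cG$-invariant submanifold of $\cA$ of finite
codimension (see \cite[Section 3]{R}, and \cite[Section 3.3]{HLR} for $SU(n)$).
\item[S2.] The Harder-Narasimhan filtration varies continuously along $\cC_\mu$
\cite[Sections 7, 14, 15]{AB}.
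\item[S3.] $\cC_\mu$ is a submanifold of $\cC$, with tangent space at
$\cE=(E,\dbar)$ equal to
$$
\Omega^{0,1}(\End'\cE)+\dbar\,\Omega^0(\End\,E),
$$
where $\End'\cE$ is the bundle of endomorphisms preserving the filtration
\cite[Sections 7, 14, 15]{AB}, \cite{Da}.
\end{enumerate}
We also use the elementary fact that, for semistable bundles $\cF$ and $\cF'$,
\begin{equation}\label{eqn:slope}
\frac{\deg\cF}{\rank\cF}>\frac{\deg\cF'}{\rank\cF'}
\quad\Longrightarrow\quad \Hom(\cF,\cF')=0 .
\end{equation}

\subsection{Local antiperfection}
Let $\bN_\mu=T\cA|_{\cA_\mu}/T\cA_\mu$ be the normal bundle of $\cA_\mu$.
For a vector bundle $V$ we write $V_0$ for the set of its nonzero vectors, and
for a $\cG$-space $X$ we write $X_{h\cG}=E\cG\times_\cG X$. For a commutative
ring $R$, consider the natural map
$$
\alpha^k_\ep:H^k_\cG(\bN_\mu,(\bN_\mu)_0;R)\longrightarrow
H^k_\cG(\bN_\mu;R)\cong H^k_\cG(\cA_\mu;R).
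$$
If $(\bN_\mu)_{h\cG}$ is $R$-oriented, the equivariant Euler class
$e_\cG(\bN_\mu)$ is by definition the image of the Thom class under this map.

\begin{df}[{Ho-Liu \cite[Definition 8]{HL2}}]
Let $K$ be a field. The stratification \eqref{eqn:strata} is {\em locally
equivariantly $K$-antiperfect} when, for $R=K$, all the maps $\alpha^k_\ep$ of
all the unstable strata are zero.
\end{df}

\subsection{The vanishing theorem}
Following \cite{HL2}, we say that $\mu$ contains a rank 1 factor when one of
the Harder-Narasimhan quotients is a line bundle.

\begin{thm}[{Ho-Liu \cite[Theorem 13]{HL2}}]\label{thm:HL}
Take $R=\bQ$, and suppose that $n\leq 3$ if $\Si$ is the Klein bottle.
Let $\mu\in\Lambda'$. If $\Si=\RP^2$, or if $\mu$ contains a rank 1 factor,
then $e_\cG(\bN_\mu)=0$, and $\alpha^k_\ep=0$ for every $k$.
\end{thm}

Under the assumption about the Klein bottle, $(\bN_\mu)_{h\cG}$ is orientable
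\cite[Theorem 1]{HLR}, so the Euler class in this statement is defined.
Orientability plays no part in our argument. In Section \ref{sec:euler} we
prove the following result, which contains Theorem \ref{thm:HL}.

\begin{thm}[vanishing in all ranks]\label{thm:main}
Let $P$ be any principal $U(n)$- or $SU(n)$-bundle, $n>1$, over any closed,
connected, nonorientable surface, and let $R$ be any commutative ring. Then
$\alpha^k_\ep=0$ for every $k$ and every $\mu\in\Lambda'$. In particular,
$e_\cG(\bN_\mu)=0$ whenever $(\bN_\mu)_{h\cG}$ is $R$-oriented.
\end{thm}

\begin{cor}\label{cor:local}
The stratification \eqref{eqn:strata} is locally equivariantly $K$-antiperfect
for every $n>1$, every $\Si$, and every field $K$.
\end{cor}

For $K=\bQ$, and either $n\leq 3$ or $\Si=\RP^2$, this is
\cite[Corollary 14]{HL2}. In view of \cite{B}, the stratification for $U(n)$,
$n\geq 4$, is locally equivariantly $\bQ$-antiperfect without being
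equivariantly $\bQ$-antiperfect.

\section{Equivariant Euler Class}\label{sec:euler}

\subsection{A criterion for vanishing}
For a complex vector bundle $W\to B$, let $p:\bP(W)\to B$ be the bundle of lines
in $W$, and let $\cO(1)$ be the dual of the tautological line bundle.

\begin{lm}\label{lm:criterion}
Let $V$ be a real vector bundle over a space $B$, and let $f:W\to Q$ be a
homomorphism of complex vector bundles over $B$ with $\rank W>\rank Q$. Suppose
that there is a continuous map $\sigma:\bP(W)\to V$ over $B$ such that
$\sigma(L)\neq 0$ for every line $L$ with $f(L)=0$. Then the map
$H^*(V,V_0;R)\to H^*(V;R)$ is zero.
\end{lm}

\begin{proof}
After pulling back to a CW approximation, we may assume that $B$ is a CW
complex. Put $q=\rank Q$ and $h=c_1(\cO(1))$. By hypothesis, $\bP(W)$ is covered
by the open sets
$$
U=\{L\mid f(L)\neq 0\},\qquad U'=\{L\mid\sigma(L)\neq 0\}.
$$
The map $f$ defines a section of $\cO(1)\otimes p^*Q$ with no zeros in $U$.
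So the top Chern class of this bundle,
$$
c=h^q+p^*c_1(Q)\,h^{q-1}+\cdots+p^*c_q(Q),
$$
restricts to zero on $U$. Let $y\in H^*(V;R)\cong H^*(B;R)$ come from
$H^*(V,V_0;R)$. Then $p^*y=\sigma^*y$ restricts to zero on $U'$. The product
$c\cup p^*y$ therefore comes from $H^*(\bP(W),U\cup U';R)=0$.

By the Leray-Hirsch theorem \cite[Theorem 4D.1]{Ha}, the classes $h^j$ with
$0\leq j<\rank W$ form a basis of $H^*(\bP(W);R)$ over $H^*(B;R)$. Since
$q<\rank W$, we may take the coefficient of $h^q$ in the equation
$c\cup p^*y=0$. This gives $y=0$.
\end{proof}

We now fix $\mu\in\Lambda'$ and construct $f$ and $\sigma$ for $V=\bN_\mu$.

\subsection{Sections of the maximal destabilizing subbundle}
For $A\in\cA_\mu$, let $\D_A\subset\cE_A$ be the first step of the
Harder-Narasimhan filtration. It is semistable, and its rank $m$ and degree $d$
depend only on $\mu$. Since $\cE_A$ is unstable of degree zero, $d>0$.

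Choose a nonzero meromorphic 1-form $\omega$ on $\tSi$ such that
\begin{equation}\label{eqn:omega}
\tau^*\omega=-\bar\omega .
\end{equation}
(Given any nonzero meromorphic 1-form $\eta$, take
$\eta-\overline{\tau^*\eta}$, or $\sqrt{-1}\eta$ if this difference is zero.)
The divisor of $\omega$ is $\tau$-invariant, and $\tau$ has no fixed points.
Selecting one point from each orbit in its support, we can write
\begin{equation}\label{eqn:Z}
\dv\omega=Z+\tau Z,\qquad \deg Z=g-1 .
\end{equation}

The dimension of $H^0(\D_A(Z))$ may jump as $A$ varies, so we allow $g$ more
poles. Choose distinct points $x_1,\ldots,x_g$ outside the support of $Z$, with
local coordinates $z_i$ centered at $x_i$, and put $S=x_1+\cdots+x_g$. Define
$$
W_A=H^0(\tSi,\D_A(Z+S)),\qquad Q_A=\bigoplus_{i=1}^g(\D_A)_{x_i}.
$$
We view elements of $W_A$ as meromorphic sections $s$ of $\D_A$ with
$\dv s\geq -Z-S$. Taking the residues $(z_is)(x_i)$ gives a linear map
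$$
f_A:W_A\to Q_A,\qquad \Ker f_A=H^0(\tSi,\D_A(Z)).
$$

\begin{lm}\label{lm:W}
The maps $f_A$ form a homomorphism $f:W\to Q$ of $\cG$-equivariant complex
vector bundles over $\cA_\mu$, and $\rank W-\rank Q=d>0$.
\end{lm}

\begin{proof}
By Serre duality, $H^1(\D_A(Z+S))$ is dual to $\Hom(\D_A,K_\tSi(-Z-S))$. This
space is zero by \eqref{eqn:slope}, because the line bundle $K_\tSi(-Z-S)$ has
degree $-1$. By Riemann-Roch,
$$
\dim W_A=d+m(2g-1)+m(1-g)=d+mg=d+\dim Q_A .
$$
By S2, the $Q_A$ form a vector bundle, and for $A$ near $A_0$ orthogonal
projection identifies the complex vector bundles underlying $\D_A$ and
$\D_{A_0}$, continuously in $A$. The $W_A$ are then the kernels of a continuous
family of surjective Fredholm operators, namely the $\dbar$-operators of the
bundles $\D_A(Z+S)$. So they too form a vector bundle. The map $f$ is continuous
because evaluation at a point is. Finally, $u\in\cG$ maps $\D_A$ holomorphically
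onto $\D_{u\cdot A}$ and commutes with taking residues.
\end{proof}

\subsection{Construction of normal vectors}
Let $A\in\cA_\mu$ and $0\neq s\in W_A$. Define a $(1,0)$-form $\phi_s$ with
values in $\End\,E$, away from finitely many points, by
\begin{equation}\label{eqn:phi}
\phi_s(x)\,v=\omega(x)\,\langle v,s(\tau x)\rangle\,s(x),
\qquad v\in E_x=E_{\tau x}.
\end{equation}

\begin{lm}\label{lm:phi}
The form $\phi_s$ has the following properties.
\begin{enumerate}
\item[(i)] It is a nonzero meromorphic section of $K_\tSi\otimes\End\,\cE_A$,
and it is holomorphic if $f_A(s)=0$.
\item[(ii)] It maps $E$ into $\D_A$, and it vanishes on $\D_A$.
\item[(iii)] $\tau^*\phi_s=-\phi_s^*$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) The unitary connection $\nabla=\pi^*A$ is $\tau$-invariant and $\tau$ is
anti-holomorphic, so $\nabla^{1,0}\tau^*=\tau^*\nabla^{0,1}$. If $t$ and $t'$
are holomorphic sections of $\cE_A$ near $x$ and $\tau x$ respectively, it
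follows that
\begin{equation}\label{eqn:pairing}
\dbar\langle t,\tau^*t'\rangle
=\langle\nabla^{0,1}t,\tau^*t'\rangle+\langle t,\nabla^{1,0}\tau^*t'\rangle=0 .
\end{equation}
Hence $\langle\,\cdot\,,\tau^*s\rangle$ is a nonzero meromorphic section of
$\cE_A^\vee$. Its norm at $x$ is $|s(\tau x)|$, so its divisor is
$\tau(\dv s)$. Thus $\phi_s$ is nonzero and meromorphic, and by \eqref{eqn:Z},
$$
\dv\phi_s=(Z+\dv s)+\tau(Z+\dv s).
$$
This divisor is effective when $f_A(s)=0$.

(ii) The operation $\cF\mapsto\tau^*\overline{\cF}$ is an involution on
holomorphic bundles which preserves ranks, degrees and inclusions. So
$(\tau^*\overline{\D_A})^\vee$ is semistable of slope $-d/m$. By
\eqref{eqn:pairing}, the Hermitian metric defines a holomorphic map
$\D_A\to(\tau^*\overline{\D_A})^\vee$, which is zero by \eqref{eqn:slope}.
In other words $(\D_A)_x\perp(\D_A)_{\tau x}$ for all $x$. Both claims now
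follow from \eqref{eqn:phi}.

(iii) Exchanging $v$ and $w$ replaces the endomorphism
$\langle\,\cdot\,,w\rangle v$ by its adjoint. Combine this with
\eqref{eqn:omega}.
\end{proof}

To discard the poles, fix a smooth $\tau$-invariant function $\rho\geq 0$ on
$\tSi$ which is not identically zero and vanishes near the supports of $Z$ and
$S$. Define
\begin{equation}\label{eqn:a}
a_s=\rho\,(\phi_s-\phi_s^*)=\rho\,(\phi_s+\tau^*\phi_s).
\end{equation}
This form is skew-Hermitian by the first expression, $\tau$-invariant by the
second, and nonzero and traceless by Lemma \ref{lm:phi} (i) and (ii). By
\eqref{eqn:TA} it is a nonzero tangent vector to $\cA$, for either choice
of $G$.

\begin{lm}\label{lm:normal}
If $s\neq 0$ and $f_A(s)=0$, then $a_s$ is not tangent to $\cA_\mu$ at $A$.
\end{lm}

\begin{proof}
Here $\phi_s$ is holomorphic, so we have a linear functional
$$
I(b)=\int_\tSi\tr(\phi_s\wedge b),\qquad b\in\Omega^{0,1}(\End\,E),
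$$
and $I(\dbar_A\xi)=-\int_\tSi d\tr(\phi_s\xi)=0$ for all
$\xi\in\Omega^0(\End\,E)$. If $b$ preserves $\D_A$, then by Lemma
\ref{lm:phi} (ii) the endomorphism part of $\phi_s\wedge b$ maps $E$ into $\D_A$
and vanishes on $\D_A$, so its trace is zero. By S3, $I$ vanishes on the tangent
space of $\cC_\mu$ at $\cE_A$. On the other hand,
$$
I(a_s^{0,1})=-\int_\tSi\rho\,\tr(\phi_s\wedge\phi_s^*)\neq 0,
$$
since the 2-form $\sqrt{-1}\tr(\phi_s\wedge\phi_s^*)$ is positive away from the
finitely many zeros of $\phi_s$. So $a_s^{0,1}$ is not tangent to $\cC_\mu$,
which contains $\cA_\mu$.
\end{proof}

\subsection{Vanishing of the Euler class}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $a_{\lambda s}=|\lambda|^2a_s$ for $\lambda\in\bC^*$, so there is a
well-defined map over $\cA_\mu$
$$
\sigma:\bP(W)\to\bN_\mu,\qquad
\sigma(A,\bC s)=\frac{a_s}{\|a_s\|_{L^2}}\ \bmod\ T_A\cA_\mu .
$$
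It is continuous, because $\omega$, $s$ and $\tau^*s$ have no poles on the
support of $\rho$. An element $u\in\cG$ acts on $E$ unitarily and satisfies
$\tau^*u=u$. Hence $a_{us}=u\,a_s\,u^{-1}$, and $\sigma$ is $\cG$-equivariant.
By Lemma \ref{lm:normal}, $\sigma(L)\neq 0$ whenever $f(L)=0$, and by Lemma
\ref{lm:W}, $\rank W>\rank Q$.

Lemma \ref{lm:criterion} therefore applies to the bundles $(\bN_\mu)_{h\cG}$,
$W_{h\cG}$ and $Q_{h\cG}$ over $B=(\cA_\mu)_{h\cG}$, and shows that
$\alpha^k_\ep=0$ for all $k$. When $(\bN_\mu)_{h\cG}$ is $R$-oriented, applying
this to the Thom class gives $e_\cG(\bN_\mu)=0$.
\end{proof}

\begin{rem}
When $\Si=\RP^2$ we have $g=0$ and $Q=0$. The proof then says that $\bN_\mu$
acquires a nowhere vanishing equivariant section on $\bP(W)$, and that pulling
back to a projective bundle is injective in cohomology.
\end{rem}

\end{document}
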